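# Dinatural equivalence of MLL2 proofs: undecidability, and coherence beyond the Yoneda fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistone characterized the equivalence that ends and coends induce on proofs of second-order multiplicative linear logic (MLL2), in the fragment where every quantifier has Yoneda form. He left open whether it is decidable for full MLL2. We prove that it is Σ⁰₁-complete, even when no quantifier of the conclusion binds more than three occurrences. We also extend the characterization to a larger class of sequents, with no restriction on universal quantifiers, witnesses or cuts. On this class a new move beyond rewiring is needed, and equivalence is PSPACE-complete.

## 1. Previous results

A *Yoneda formula* is $\forall X.((\bigotimes_i C_i\multimap X)\multimap D[X])$, where $X$ does not occur in the $C_i$ and occurs once, positively, in $D$. Pistone [1] treats proofs in which all quantified formulas are of this form or its dual. His main theorem identifies their dinatural equivalence with a variant of the rewiring equivalence of MLL nets [8]. This gives decidability for the fragment, and the question for full MLL2 is stated there as open.

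Pistone and Tranchini [2] later found a decidable and an undecidable fragment for the corresponding theory of System F. Their undecidability proof uses inductive types, which MLL2 cannot represent [3]. Provability in MLL2 is undecidable (Lafont and Scedrov [4]). That alone says nothing about equality of given proofs: βη-equality of MLL2 nets is decidable. I know of no earlier answer to Pistone's question, and of no extension of his theorem within MLL2.

The methods below draw on the following sources.

- Section 4 combines biorthogonal logical relations (Girard [9], Pitts [11]) with the derivation of dinaturality from parametricity (Plotkin and Abadi [10]).
- Lemma 5 is a linear form of Joyal's collapse argument.
- Section 5.2 follows the strategy of [4, 5], with a different encoding.
- The induction in Proposition 9 is modelled on Okada's lemma [12].
- I recall from R. Di Guardia's work on rule commutations the idea that an additive unit can make an equation between proofs depend on provability.

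## 2. Definitions and new results

### 2.1 Proofs

Formulas are built from literals $X,X^\perp$ and units $1,\bot$ by $\otimes$, ⅋, $\forall$, $\exists$. Proofs are in the one-sided sequent calculus, with cut and with axioms on arbitrary formulas. Equality of proofs means βη-equality, the congruence generated by cut-elimination steps, rule permutations and axiom expansion. A proof is *normal* if it is cut-free and has atomic axioms.

Let $\mathsf P$ be propositional multiplicative linear logic with all four units $1,\bot,\top,0$. We use these known facts.

- **(F1)** Cut elimination holds, so every proof equals a normal one. Proofs modulo βη form a \*-autonomous category. We use arrow and linear λ-notation in it.
- **(F2)** Equal normal MLL2 proofs have the same axiom links. This is confluence of cut elimination on proof structures [9], with no attachments recorded for $\bot$.
- **(F3)** Normal proofs of $\mathsf P$ are βη-equal if and only if they are connected by rule permutations, including those of the $\top$-rule [7, Theorems 4.2–4.3].
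- **(F4)** Equivalence up to permutations is PSPACE-complete for MLL with $1,\bot$ [6].

### 2.2 Dinaturality

Given a formula $A$ and a variable $X$, let $A(B,C)$ be the result of replacing $X^\perp$ by $B^\perp$ and $X$ by $C$. For $g:B'\to B$ and $h:C\to C'$, define $A(g,h):A(B,C)\to A(B',C')$ by inserting $g$ and $h$ into the expanded identity of $A$. Write $u[B]$ for the instance at $B$ of $u:\forall X.A$. The *wedge equation* for $f:B\to C$ is

$$A(1_B,f)\,u[B]\;=\;A(f,1_C)\,u[C]\qquad(u:\forall X.A).\tag{W}$$

Its dual is $\omega_B\circ A(f,1_B)=\omega_C\circ A(1_C,f)$, where $\omega_B:A(B,B)\to\exists X.A$ is the injection.

Let $\simeq$ be the congruence generated by βη and (W). This is the syntactic presentation of dinatural equivalence: the quotient is the free dinatural model of [1, §2].

If $X$ and $X^\perp$ each occur exactly once in $A$, both sides of (W) use $f$ once. The equation then also makes sense for a proof $f$ of $\vdash\Phi,B^\perp,C$ with side formulas. Let $\simeq^+$ be the congruence obtained by adding these *strong* wedge equations to $\simeq$.

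### 2.3 Results

Put

$$T=\exists X.X,\qquad K=\forall X.(X⅋X\multimap X),\qquad \mathbb B=Y\otimes Y\multimap Y\otimes Y.$$

Let $b_0,b_1$ be the two proofs of $\mathbb B$, identity and exchange. For a formula $B$ not containing $Y$, an axiom and an $\exists$-rule prove $\vdash B\otimes K^\perp,T$. Tensoring with $b_i$ gives a proof $\pi_i^B$ of

$$\vdash B\otimes K^\perp,\ T\otimes\mathbb B.$$

**Theorem 1.**

1. If $B$ is provable, then $\pi_0^B\simeq\pi_1^B$. If $B$ is unprovable, then $\pi_0^B\not\simeq^+\pi_1^B$.
2. Every relation between $\simeq$ and $\simeq^+$ is Σ⁰₁-hard, and $\simeq$ and $\simeq^+$ are Σ⁰₁-complete. This already holds for unit-free sequents in which three quantifiers bind three occurrences each, and every other quantifier binds at most one occurrence of each polarity.

So no computable translation into nets with a decidable equivalence can extend the theorem of [1] to all of MLL2.

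For the positive result, call a formula *simple* if its only existential subformulas are copies of $T$. Working from the inside out, rewrite subformulas $\exists X.A\neq T$ with $A$ simple by two rules.

- **(a)** If at most one of the literals $X,X^\perp$ occurs in $A$, replace all its occurrences by $T$ and delete the quantifier.
- **(b)** Suppose $X$ and $X^\perp$ each occur once. Suppose that, up to the order and bracketing of its outer tensor factors, $A=N[L]\otimes D[L^\perp]$, where $L\in\{X,X^\perp\}$ and the path to $L$ in $N$ meets only ⅋ and $\forall$. Replace $\exists X.A$ by $D[N[\bot]]$. If both choices of $L$ are possible, take $L=X$.

A sequent $\Gamma$ is *tame* if this makes all its formulas simple. In that case, rename bound variables apart, delete the universal quantifiers and replace $T$ by $\top$. The result is a sequent $\Gamma^\circ$ of $\mathsf P$.

We need one new move on normal proofs of $\mathsf P$. Take a normal proof $\sigma$ with two chosen $\top$-rules, and a list of formulas $\Delta$. Let $\sigma_i$ be obtained by adding $\Delta$ to every sequent on the branch leading to the $i$-th chosen rule. A *transfer* replaces a subproof $\sigma_1$ by $\sigma_2$.

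**Theorem 2.** Let $\Gamma$ be tame.

1. There is a computable bijection between the $\simeq^+$-classes of all MLL2 proofs of $\Gamma$ and the normal proofs of $\Gamma^\circ$ modulo permutations and transfers. In particular, there are finitely many classes.
2. If only rule (a) is used, the same holds for $\simeq$, with permutations alone.
3. Deciding $\simeq^+$ for proofs of tame sequents is PSPACE-complete.

Every sequent of Pistone's fragment is tame by rule (b) alone. Then $\Gamma^\circ$ contains no $\top$, and Theorem 2 gives MLL nets modulo rewiring [8]. Tame sequents also allow arbitrary universals and all existentials of a single polarity. Nothing is required of witnesses or cut formulas.

Finally, the two theories differ.

**Proposition 3.** The Yoneda map

$$\forall X.\big((P\multimap X)\multimap(X\multimap Q)\multimap R\big)\longrightarrow (P\multimap Q)\multimap R,\qquad u\mapsto u[P]\,\mathrm{id},$$

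where $P,Q,R$ are variables, is not invertible modulo $\simeq$. The least substitution-closed congruence that contains $\simeq$ and makes it invertible is $\simeq^+$.

The paper [1] writes ordinary wedges but uses the Yoneda isomorphism. Its theorem should therefore be read as a theorem about $\simeq^+$. Theorem 1 covers both readings.

## 3. Consequences of the wedge equations

Let $j_1,j_2$ be the proofs of $\vdash T^\perp,T\otimes T$ that send $T^\perp$ to the first, respectively the second, premise of a final $\otimes$-rule. They are well defined modulo $\simeq$ by part 1 of the next lemma.

**Lemma 4.**

1. Every sequent $\vdash\Delta,T$ has exactly one proof modulo $\simeq$.
2. Rule (a) is an isomorphism modulo $\simeq$, and rule (b) is an isomorphism modulo $\simeq^+$.
3. $j_1\simeq^+ j_2$.

*Proof.* (1) The injections $\omega_B:B\to T$ satisfy $\omega_C f\simeq\omega_B$ for every $f:B\to C$. In particular $\omega_T\omega_X\simeq\omega_X$ for a variable $X$, so $\omega_T\simeq\mathrm{id}$ by η. Hence every $f:B\to T$ satisfies $f\simeq\omega_Tf\simeq\omega_B$. We write $!_B$ for this map.

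(2) Exchanging $X$ and $X^\perp$ under their quantifier is a βη-isomorphism. So in (a) we may assume that $A$ is covariant in $X$. Define $k:\exists X.A\to A[T/X]$ by $k\,\omega_X=A[!_X]$. Then $k\,\omega_T=A[!_T]\simeq\mathrm{id}$ and $\omega_Tk\,\omega_X\simeq\omega_X$. Thus $k$ is inverse to $\omega_T$.

In (b) we may assume $L=X$. Since ⅋ commutes with $\forall$, we have $N[X]\cong N[\bot]⅋X$. After dualizing, it suffices to invert

$$y:\forall X.((P\multimap X)\multimap D[X])\to D[P],\qquad y(u)=u[P]\,\mathrm{id},$$

where $X$ occurs once, positively, in $D$. Put $y'(d)=\Lambda X.\lambda g.\,D[g]\,d$. Then $yy'=\mathrm{id}$. The strong wedge equation for the variable $g:P\multimap X$ gives $D[g](u[P]\,\mathrm{id})\simeq^+u[X]\,g$. Hence $y'y\simeq^+\mathrm{id}$.

(3) Take $A=(X^\perp⅋T)\otimes(X⅋T)$. Let $u$ be a proof of $\forall X.A$ obtained by tensoring proofs of the two factors. Apply the strong equation to a proof $f$ of $\vdash T^\perp,B^\perp,C$, say with $B=1$ and $C=T$. One side sends the side formula $T^\perp$ to the second factor, and the other sends it to the first. Now map both factors to $T$. ∎

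**Lemma 5.** For all $v_0,v_1:T\to Z$, we have $v_0\circ{!_K}\simeq v_1\circ{!_K}$.

*Proof.* Let $m$ be a proof of $T⅋T$. By Lemma 4(1), $!_K$ is the map $k\mapsto k[T]\,m$. The wedge equation for $K$ gives

$$v_i(k[T]\,m)\simeq k[Z]\big((v_i⅋v_i)\,m\big).$$

The proof $(1⅋v_j)m$ of $T⅋Z$ is independent of $j$, again by Lemma 4(1). So $(v_i⅋v_j)m$ is independent of $j$ and, by symmetry, of $i$. ∎

## 4. A relational model

This section provides the tool for proving that two proofs are not equivalent.

Give each formula its own infinite set of *labels*. A *term of type* $\Gamma$ is a proof of $\vdash\Delta,\Gamma$ in which each formula of $\Delta$ carries one of its labels, with repetitions allowed. Terms are taken up to βη and reordering of $\Delta$. The multiset of labels is the *support*. A *process* is a term with $\Gamma$ empty.

Cutting terms $p:A$ and $k:A^\perp$ gives a process $\langle p|k\rangle$, whose support is the sum of their supports. For a label $c$ of $A$, we also write $c$ for the axiom on $A$ with its conclusion $A$ labelled. This is a term of type $A^\perp$, and $\langle p|c\rangle$ is $p$ with its conclusion labelled $c$.

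Fix any set $\mathbb P$ of pairs of processes, the *pole*. A *relation of type* $(A,A')$ is a set $R$ of pairs of terms of types $A$ and $A'$. The two terms of a pair may have different supports. Define

$$R^\perp=\{(k,k') : (\langle p|k\rangle,\langle p'|k'\rangle)\in\mathbb P\text{ for all }(p,p')\in R\}.$$

Call $R$ *closed* if $R=R^{\perp\perp}$. Every relation of the form $G^\perp$ is closed.

A pair of terms with $n$ unlabelled conclusions *passes* $G_1,\dots,G_n$ if cutting it with any members of $G_1,\dots,G_n$ gives a pair in $\mathbb P$. Equivalently, cutting all conclusions but the $i$-th always gives a member of $G_i^\perp$. Therefore:

> (∗) Passing is unaffected when $G_i$ is replaced by $G_i^{\perp\perp}$.

An *environment* $\rho$ assigns to each variable $X$ two formulas $\rho_1X,\rho_2X$ and a closed relation $\rho X$ of that type. Define closed relations $[\![A]\!]_\rho$ of type $(A\rho_1,A\rho_2)$ by $[\![X]\!]=\rho X$, by $[\![A^\perp]\!]=[\![A]\!]^\perp$, and by

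$$\begin{aligned}
[\![1]\!]&=\{(*,*)\}^{\perp\perp},\\
[\![A\otimes B]\!]&=\{(a\otimes b,a'\otimes b'):(a,a')\in[\![A]\!],\ (b,b')\in[\![B]\!]\}^{\perp\perp},\\
[\![\exists X.A]\!]_\rho&=\{(\omega_Wp,\omega_{W'}p'):S\text{ closed of type }(W,W'),\ (p,p')\in[\![A]\!]_{\rho[X:=S]}\}^{\perp\perp}.
\end{aligned}$$

Here $*$ is the $1$-rule. Induction on $A$ gives $[\![A[W/X]]\!]_\rho=[\![A]\!]_{\rho[X:=[\![W]\!]_\rho]}$. The definitions also give two facts:

- $[\![B\multimap C]\!]$ consists of the pairs that map $[\![B]\!]$ into $[\![C]\!]$.
- If $(u,u')\in[\![\forall X.A]\!]_\rho$, then $(u[W],u'[W'])\in[\![A]\!]_{\rho[X:=S]}$ for every closed $S$ of type $(W,W')$.

A pair $(\pi,\pi')$ of proofs of $\vdash A_1,\dots,A_n$ is *valid* if $(\pi\rho_1,\pi'\rho_2)$ passes $[\![A_1]\!]_\rho^\perp,\dots,[\![A_n]\!]_\rho^\perp$ for every $\rho$.

The *equal-support variant* is the same construction, with all pairs required to have equal supports.

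**Lemma 6.** Fix a pole. A function on βη-classes of proofs of $\Gamma$ that agrees on all valid pairs is invariant under $\simeq^+$. In the equal-support variant, such a function is invariant under $\simeq$.

*Proof.* First, applying the same inference rule to valid pairs gives a valid pair.

- The axiom and the $1$-rule are immediate.
- For cut, test the side formulas of both premises. This gives members of $[\![A]\!]$ and $[\![A]\!]^\perp$, whose cut lies in $\mathbb P$.
- For $\otimes$ and $\exists$, testing the side formulas gives a generator of the required relation. For $\exists$ with witness $W$, take $S=[\![W]\!]$.
- For ⅋, $\bot$ and $\forall$, by (∗) it suffices to test the principal formula on generators of its dual. One cut-elimination step turns such a test into a test of the premise. For $\forall X$, this test is in the environment $\rho[X:=S]$, which leaves the relations of the side formulas unchanged.

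In particular, every pair $(\pi,\pi)$ is valid.

Next we show that the two sides of an ordinary or strong wedge equation form a valid pair. Fix $\rho$ and test the side formulas of $f$, if there are any. Since $(f,f)$ is valid, we obtain $(f_1,f_2)\in[\![B\multimap C]\!]$. Define

$$S=\{(x,x') : (f_1x,x')\in[\![C]\!]\},\qquad\text{of type }(B\rho_1,C\rho_2).$$

It is closed, being the orthogonal of $\{(k\circ f_1,k'):(k,k')\in[\![C]\!]^\perp\}$. The pair $(1,f_2)$ maps $[\![B]\!]$ into $S$, and the pair $(f_1,1)$ maps $S$ into $[\![C]\!]$.

For fresh variables $U,U',V,V'$, the construction of $A(g,h)$ gives a proof of $A(U,V)\multimap A(U',V')$. It has one hypothesis $U'\multimap U$ for each occurrence of $X^\perp$, and one hypothesis $V\multimap V'$ for each occurrence of $X$. This proof, paired with itself, is valid. Interpret $U$ and $V$ by $S$, $U'$ by $[\![B]\!]$, and $V'$ by $[\![C]\!]$. For $(u,u')\in[\![\forall X.A]\!]$ we get

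$$\big(A(1,f_1)\,u[B\rho_1],\ A(f_2,1)\,u'[C\rho_2]\big)\in[\![A(B,C)]\!],$$

as required. For an ordinary wedge equation, $f_1$ and $f_2$ have empty support, so the argument also works in the equal-support variant.

Thus replacing a subproof by a wedge equation, from left to right, gives a valid pair. The congruences are generated by these replacements, their inverses and βη. ∎

## 5. Proof of Theorem 1

### 5.1 Part 1

Put $E=B\otimes K^\perp$ and $Z=T\otimes\mathbb B$. As an arrow, $\pi_i^B$ is $v_i\circ{!}:(B\multimap K)\to T\to Z$, where $v_i(t)=t\otimes b_i$.

If $B$ is provable, there is an arrow $h:(B\multimap K)\to K$. Then $\pi_i^B\simeq v_i\circ{!_K}\circ h$, and Lemma 5 gives $\pi_0^B\simeq\pi_1^B$.

Now suppose that $B$ is unprovable. The formula $K^\perp$ is also unprovable, since it is false in two-valued semantics. So no proof of a sequent $\vdash E,F$ can end with a rule on $E$: one premise would be $\vdash B$ or $\vdash K^\perp$. In particular, $\vdash E,1$ has no normal proof. Substituting $1$ for $Y$ shows that

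$$\vdash E,\mathbb B\quad\text{is unprovable.}\tag{1}$$

Hence every normal proof of $\vdash E,Z$ is the tensor of a proof of $\vdash E,T$ with some $b_i$. Call $i$ its *value*. By (F2), the value depends only on the βη-class. The proof $\pi_i^B$ has value $i$, so it remains to show that the value is $\simeq^+$-invariant.

Choose labels $e$ of $E$, $o$ of $Z$, $y_1\ne y_2$ of $Y^\perp$, and $w$ of $Y\otimes Y$. Let $\mathbb P$ consist of all pairs of processes except the following:

- pairs in which both supports are $\{e,o\}$ and the values differ;
- pairs of distinct processes in which both supports are $\{y_1,y_2,w\}$.

Take an environment in which $\rho_1,\rho_2$ are the identity and $\rho Y=\{(y_1,y_1),(y_2,y_2)\}^{\perp\perp}$.

*Claim A. If $(a,a')\in[\![\mathbb B]\!]$ and both supports are empty, then $a=a'$.*

The pole contains all diagonal pairs, so $(w,w)\in[\![Y\otimes Y]\!]^\perp$ by (∗). Hence $\langle a(y_1\otimes y_2)|w\rangle$ and $\langle a'(y_1\otimes y_2)|w\rangle$ form a pair in $\mathbb P$. Both have support $\{y_1,y_2,w\}$, so they are equal. By η, $a=a'$.

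*Claim B. $(e,e)\in[\![E]\!]^\perp$.*

Consider a generator $(p\otimes k,p'\otimes k')$ of $[\![E]\!]$. The support of $\langle p\otimes k|e\rangle$ contains $e$, so only the first exception could apply. If this support were $\{e,o\}$, then $p$ or $k$ would have empty support. That would prove $B$ or $K^\perp$, which is impossible.

*Claim C. $(o,o)\in[\![Z]\!]^\perp$.*

Consider a generator $(t\otimes a,t'\otimes a')$ of $[\![Z]\!]$. Again only the first exception could apply. Suppose that $\langle t\otimes a|o\rangle$ and $\langle t'\otimes a'|o\rangle$ both have support $\{e,o\}$. By (1), $a$ and $a'$ have empty support. By Claim A, $a=a'$, so the values agree.

By Claims B and C, a valid pair of proofs of $\vdash E,Z$ lies in $\mathbb P$ once its conclusions are labelled $e,o$. So its two proofs have the same value. Lemma 6 now gives $\pi_0^B\not\simeq^+\pi_1^B$. ∎

### 5.2 Part 2

Both $\simeq$ and $\simeq^+$ are recursively enumerable. Undecidability already follows from part 1 and [4]. To obtain the bound on occurrences, we give a direct encoding.

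Fix a deterministic two-counter machine with initial state $0$ and halting state $h$, such that $\{n:(0,n,0)\text{ halts}\}$ is Σ⁰₁-complete [13]. Take variables $z,a,a_0,a_1,a_2$, and a variable $q_i$ for each state. Put

$$\langle F\rangle_k=(F\multimap a)\multimap a_k,\qquad sF=\langle F\rangle_0,\qquad Q_i(F,F')=\langle F\rangle_1\otimes\langle F'\rangle_2\multimap q_i.$$

Let $\Theta$ be the tensor of the following formulas. Instructions on the second counter are treated symmetrically.

- For "$i$: increment counter 1 and go to $j$", take $\forall X\forall X'.(Q_j(sX,X')\multimap Q_i(X,X'))$.
- For "$i$: if counter 1 is zero go to $k$, else decrement it and go to $j$", take $\forall X'.(Q_k(z,X')\multimap Q_i(z,X'))$ and $\forall X\forall X'.(Q_j(X,X')\multimap Q_i(sX,X'))$.
- For the halting state, take $\forall X\forall X'.Q_h(X,X')$.

Finally, put

$$G_n=Q_0(s^nz,z)\otimes T,\qquad C_n=\forall X.\big(X\multimap(X\otimes X\multimap G_n)\multimap G_n\big),$$

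$$B_n=C_n\otimes C_n\otimes\Theta\multimap G_n.$$

The conclusion of $\pi_i^{B_n}$ is unit-free. The outer quantifiers of the two copies of $C_n$, and the quantifier of $K$, bind three occurrences each. Every other quantifier binds at most one occurrence of each polarity. It remains to show that $B_n$ is provable if and only if $(0,n,0)$ halts.

**Suppose the machine halts.** Follow the run backwards, using one factor of $\Theta$ at each step, and send all unused hypotheses to $T$. This proves $C_n,C_n,\Theta^N\vdash G_n$ for some $N\ge1$, where $\Theta^N$ denotes $N$ copies.

For $N\geq1$, a proof of $C_n,C_n,\Theta^{N+1}\vdash G_n$ gives a proof of $\Theta^{N-1}\vdash W\otimes W\multimap G_n$, with $W=C_n\otimes\Theta$. Instantiating one hypothesis $C_n$ at $W$ then proves $C_n,C_n,\Theta^N\vdash G_n$. Descending to $N=1$ proves $B_n$.

**Suppose the machine does not halt.** We refute $B_n$ in phase semantics [9, 4]. Quantifiers range over all facts, and a formula is *true* if its fact contains the unit $\epsilon$ of the monoid. Provable formulas are true.

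Let $M$ be the free commutative monoid on generators $x_m,u_m,v_m$ ($m\ge0$), $y_m$ ($m\ge-1$), and $\bar p$ for each $p\in\{a,a_0,a_1,a_2\}\cup\{q_i\}_i$. With $m,m'\ge0$, define

$$\begin{aligned}
F_a&=\{x_my_m\},&F_{a_0}&=\{y_{m-1}x_m\},\\
F_{a_1}&=\{y_mu_m,\ y_{-1}v_m\},&F_{a_2}&=\{y_mv_m,\ y_{-1}u_m\},
\end{aligned}$$

$$F_{q_i}=\{u_mv_{m'}:(i,m,m')\text{ does not halt}\}.$$

Take $\bot=M\setminus\bigcup_p\bar pF_p$. Interpret $p$ by the fact $\{\bar p\}^\perp=M\setminus F_p$, and $z$ by $\{x_0\}^{\perp\perp}$.

For a fact $X$, put $|X|=\{m:x_m\in X\}$. Then $|z|=\{0\}$: for $m>0$, the element $\bar ay_m$ is orthogonal to $x_0$ but not to $x_m$. From $X\multimap p=\{w:wX\cap F_p=\emptyset\}$ we read off the following.

- $y_m\notin X\multimap a$ if and only if $m\in|X|$. Hence $|sX|=|X|+1$.
- $\langle X\rangle_1$ contains $u_m$ if and only if $m\in|X|$, and it contains no $v_m$.
- $\epsilon\notin\langle X\rangle_1$, because $y_0u_0\in(X\multimap a)\cap F_{a_1}$.
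- The last two statements hold for $\langle X\rangle_2$ with $u$ and $v$ exchanged.

All members of $F_{q_i}$ have degree two. So $Q_i(X,X')$ contains $M\setminus\{\epsilon\}$. It contains $\epsilon$ exactly when $(i,m,m')$ halts for all $m\in|X|$ and $m'\in|X'|$. It follows that every factor of $\Theta$ is true.

By assumption, $Q_0(s^nz,z)=M\setminus\{\epsilon\}$. This fact is an ideal and $T=M$, so $G_n=M\setminus\{\epsilon\}$. If $x\in X$ and $k\in X\otimes X\multimap G_n$, then $kxx\neq\epsilon$, hence $kx\ne\epsilon$. Thus $C_n$ is true. Since $G_n$ is not true, neither is $B_n$. ∎

For halting $n$, neither the proof of $B_n$ nor the derivation of $\pi_0^{B_n}\simeq\pi_1^{B_n}$ uses units. So the result also holds when the whole calculus is unit-free.

## 6. The propositional part of a proof

Let $=_J$ be the congruence on $\mathsf P$ generated by βη and the equation $j_1=j_2$, now read on $\vdash0,\top\otimes\top$.

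If $q$ has a conclusion $0$, write $q\{\Delta\}$ for its cut with the $\top$-rule $\vdash\Delta,\top$. If $q$ has two such conclusions, cutting with $j_1=j_2$ gives

$$q\{\Delta_1\}\{\Delta_2,\Delta\}=_Jq\{\Delta_1,\Delta\}\{\Delta_2\}.\tag{2}$$

In detail, apply the equation to $q\{\Delta_1,0\}\{\Delta_2,0\}$, and cut the remaining $0$ with $\vdash\Delta,\top$.

**Lemma 7.** Two normal proofs of $\mathsf P$ are $=_J$-equal if and only if they are connected by permutations and transfers.

*Proof.* In a normal proof $q$, a conclusion $0$ is carried along a branch to a $\top$-rule. A normal form of $q\{\Delta\}$ is obtained by replacing this $0$ by $\Delta$ along the branch. So the two sides of a transfer are exactly normal forms of $q\{\Delta\}\{\}$ and $q\{\}\{\Delta\}$. With (2), this proves "if".

Conversely, suppose that two proofs of $\Gamma$ differ by one replacement of $j_1$ by $j_2$. Let $H=\top\otimes(0⅋0)$, the dual of the ⅋ of the conclusions of $j_i$. Replace the subproof $j_i$ by the identity proof of $\vdash0,\top\otimes\top,H$, and carry $H$ down to the root. This gives a proof $\kappa$ of $\vdash\Gamma,H$. The two given proofs are βη-equal to the cuts of $\kappa$ with $j_1$ and $j_2$. Take $\kappa$ normal and move the cut upwards.

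If $H$ reaches a $\top$-rule as a side formula, the two results coincide. Otherwise $H$ is introduced from premises $\vdash\Delta,\top$ and $\vdash\Delta',0⅋0$. Up to βη, the first is a $\top$-rule, and the second is a ⅋-rule applied to a normal proof $q$ of $\vdash\Delta',0,0$. The two cuts reduce there to $q\{\Delta\}\{\}$ and $q\{\}\{\Delta\}$.

So the two proofs have normal forms that coincide or differ by a transfer. Apply (F3) to the βη-steps between successive replacements. ∎

For an MLL2 formula $A$, let $A^\flat$ be obtained by replacing every maximal subformula that begins with a quantifier by $\top$. For a normal proof $\pi$ of $\Gamma$, obtain a proof $\pi^\flat$ of $\Gamma^\flat$ by replacing every maximal subproof that ends in a quantifier rule by a $\top$-rule.

**Lemma 8.** The βη-class of $\pi^\flat$ depends only on that of $\pi$. Hence $\flat$ extends to all proofs, and it commutes with the rules for $\otimes$, ⅋, $1$, $\bot$.

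*Proof.* The *skeleton* of a proof is its tree of rules. It records which occurrences each rule acts on, and forgets the formulas. A *shadow* of an arbitrary proof $\pi$ of $\Gamma$ is a quantifier-free proof $\sigma$ with two properties:

- its skeleton is that of $\pi$ with the quantifier rules deleted;
- its conclusion is $\Gamma$ with each maximal quantified subformula replaced by some quantifier-free formula.

Mapping these replacement formulas to $\top$ turns $\sigma$ into a proof $\bar\sigma$ of $\Gamma^\flat$.

Suppose two proofs differ by a permutation or a cut-elimination step. Performing the same step on shadows is a bijection that preserves βη-classes. Indeed, a step involving a quantifier rule does not change the skeleton with quantifier rules deleted. For the other steps, no subproof is erased or copied, so assignments of formulas to the two sides correspond bijectively.

Also, a shadow of an axiom expansion of $\pi$ is βη-equal to a shadow of $\pi$, obtained by contracting that axiom.

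A normal proof has a shadow: delete its quantifier rules and recompute the formulas from the axioms downwards. For this shadow, $\bar\sigma=\pi^\flat$. By the preceding two paragraphs, every proof has a shadow.

Next, $\bar\sigma$ is independent of the choice of shadow. We may assume that $\pi$ is cut-free, and argue by induction.

- If the last rule is a quantifier rule, then $\top$ is a member of $\Gamma^\flat$, and all proofs of $\Gamma^\flat$ are equal.
- If it is a propositional rule, then $\bar\sigma$ is obtained by that rule from the corresponding proofs for the premises.
- For an axiom on $A$, use induction on $A$. Literals and units are immediate, and a quantified $A$ gives $\top$ as in the first case. Otherwise expand the axiom in both $\pi$ and $\sigma$.

So $\bar\sigma$ is determined by $\pi$ and is unchanged by every generating step of βη. ∎

**Proposition 9.** For proofs of any MLL2 sequent, $\pi\simeq^+\pi'$ implies $\pi^\flat=_J\pi'^\flat$, and $\pi\simeq\pi'$ implies $\pi^\flat=\pi'^\flat$.

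*Proof.* Apply $\flat$ to terms, keeping the labels, and take propositional terms modulo $=_J$. For propositional terms $p,p'$ of the same type $\Sigma$, write $p\approx p'$ if $p=_Jp'$, or if

$$p=_Jq\{\Delta\}\quad\text{and}\quad p'=_Jq\{\Delta'\}$$

for some term $q$ of type $\Sigma,0$ and some labelled lists $\Delta,\Delta'$. We need four properties of $\approx$.

(i) *It is preserved by the rules for ⅋, $\bot$, $\otimes$, and by labelling a conclusion.* Only one case needs an argument: the tensor of two pairs of the second kind. By (2),

$$q_1\{\Delta_1\}\otimes q_2\{\Delta_2\}=_J(q_1\otimes q_2\{\})\{\Delta_1,\Delta_2\},$$

and likewise for the primed lists.

(ii) *If labelling a conclusion of $p$ and $p'$ by a fresh label $c$ gives $\approx$-related terms, then $p\approx p'$.* The label occurs exactly once on each side. If the labelled terms are equal, or if $c$ lies in the support of $q$, remove the label. Otherwise $c$ lies in both $\Delta$ and $\Delta'$. Remove it from both lists and replace $q$ by $q\{F,0\}$, where $F$ is the formula labelled $c$.

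(iii) *Any two terms of type $\top$ are related.* Take for $q$ the axiom $\vdash\top,0$.

(iv) *Related terms with empty supports are equal.* In this case $\Delta$ and $\Delta'$ are empty.

Let $R_\Gamma$ be the set of pairs of MLL2 terms of type $\Gamma$ with $p^\flat\approx p'^\flat$. Take $R_\emptyset$ as the pole. By (i) and (ii),

$$R_A=\{(c,c):c\text{ a label of }A\}^\perp.\tag{3}$$

So $R_A$ is closed. Put $\rho X=R_X$. We prove $[\![A]\!]\subseteq R_A$ by induction on $A$. By (3), this inclusion is equivalent to $(c,c)\in[\![A]\!]^\perp$ for all labels $c$ of $A$.

- For $X$ there is nothing to prove. For $X^\perp$, a label $c$ of $X^\perp$ satisfies $(c,c)\in R_X=[\![X^\perp]\!]^\perp$.
- For a formula beginning with a quantifier, use (iii).
- For $1$ and $A\otimes B$, the generators lie in the closed relation on the right, by (i) and induction.
- Let $(p,p')\in[\![A⅋B]\!]$, and take distinct fresh labels $c,d$ of $A,B$. By induction, cutting with $(c\otimes d,c\otimes d)$ gives a pair in the pole. Remove the labels by (ii) and apply the ⅋-rule. By η the result is $(p,p')$, which therefore lies in $R_{A⅋B}$.
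- For $\bot$, cut with $(*,*)$ and apply the $\bot$-rule in the same way.

Now let $(\pi,\pi')$ be a valid pair. Testing it with distinct labels and using (ii) gives $\pi^\flat\approx\pi'^\flat$. By (iv), $\pi^\flat=_J\pi'^\flat$. Lemma 6 gives the first assertion.

For the second assertion, repeat the argument in the equal-support variant, with βη-equality in place of $\approx$. Properties (i), (ii) and (iv) are immediate. Property (iii) holds because terms of type $\top$ with the same support are equal. ∎

## 7. Proofs of Theorem 2 and Proposition 3

*Proof of Theorem 2.* By Lemma 4(2), we may assume that $\Gamma$ is simple. Rename its bound variables apart from each other and from its free variables.

Let $\Gamma'$ be $\Gamma$ with its universal quantifiers deleted, so that $\Gamma'^\flat=\Gamma^\circ$. Cutting with fixed proofs that instantiate each universal at its own variable turns a proof $\pi$ of $\Gamma$ into a proof of $\Gamma'$. Let $\pi^\circ$ be the image of this proof under $\flat$. By Proposition 9 and Lemma 7, $\pi\mapsto\pi^\circ$ is well defined on the classes in part 1. By Proposition 9 and (F3), it is well defined on the classes in part 2.

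For normal $\pi$, the proof $\pi^\circ$ has a direct description. Replace the maximal subproofs ending in an $\exists$-rule by $\top$-rules, and delete the $\forall$-rules.

Conversely, let $\sigma$ be a normal proof of $\Gamma^\circ$. Define a proof $\sigma^\uparrow$ of $\Gamma$ as follows. Replace $\top$ by $T$, replace each $\top$-rule by a proof given by Lemma 4(1), and reinsert the $\forall$-rules.

Outside the inserted proofs for $T$, each sequent consists of disjoint subformula occurrences of $\Gamma$. When the scope of $\forall X$ is one of these formulas, $X$ occurs in none of the others. So the eigenvariable condition holds wherever the rule is inserted, and its position is immaterial up to permutations.

The lift respects the moves on $\sigma$:

- permutations not involving a $\top$-rule lift to permutations;
- permutations involving a $\top$-rule lift to $\simeq$-equations, by Lemma 4(1);
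- transfers lift to $\simeq^+$-equations, by Lemma 4(3) and the derivation of (2) with $T,T^\perp$ in place of $\top,0$.

The direct description gives $(\sigma^\uparrow)^\circ=\sigma$. With Lemma 4(1), it also gives $(\pi^\circ)^\uparrow\simeq\pi$. This proves parts 1 and 2.

For part 3, return to the original tame sequent. Count $T$ as a single symbol. Each rewriting step removes a quantifier without increasing the size. So the isomorphisms and instantiations above have polynomially many rules.

Cut elimination can be performed on skeletons, where it never increases the number of rules. This avoids writing out substituted witnesses. From the cut-free skeleton and its conclusion, the recursion in Lemma 8 computes a normal representative of $\pi^\circ$. All this takes polynomial space.

A normal proof of $\Gamma^\circ$ has at most as many rules as $\Gamma^\circ$ has symbols. Whether two such proofs differ by one permutation or transfer can be checked in polynomial time. Connectivity is therefore in NPSPACE, which equals PSPACE.

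For hardness, every MLL sequent is tame, with $\Gamma^\circ=\Gamma$ and no transfers. Apply (F4). ∎

*Proof of Proposition 3.* The map $y$ is invertible modulo $\simeq^+$, by the proof of Lemma 4(2). Suppose it is invertible modulo a substitution-closed congruence $\equiv$ containing $\simeq$. Since $yy'=\mathrm{id}$, we have $y'y\equiv\mathrm{id}$.

Let $X$ and $X^\perp$ each occur once in $A$, and substitute $B$, $C$, $A(B,C)$ for $P,Q,R$. For $u:\forall X.A$, consider the linear term

$$t=\Lambda X.\lambda g.\lambda h.\,A(g,h)\,u[X].$$

For a variable $f:B\multimap C$, the equation $y'y(t)\equiv t$ gives $t[B]\,\mathrm{id}\,f\equiv t[C]\,f\,\mathrm{id}$. This is the strong wedge equation for $A$. So $\equiv$ contains $\simeq^+$.

It remains to show that $\simeq$ and $\simeq^+$ differ. The sequent $\vdash T^\perp,T\otimes T$ is simple, and its translation is $\vdash X^\perp,\top\otimes\top$. This has exactly two normal proofs, $j_1^\circ$ and $j_2^\circ$, and no permutation applies to either. By Theorem 2(2), $j_1\not\simeq j_2$. By Lemma 4(3), $j_1\simeq^+j_2$. ∎

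The last example also shows that transfers cannot be omitted from Theorem 2(1).

Two questions are not settled here. One is decidability for non-tame sequents whose quantifiers all bind at most two occurrences. The other is whether equivalence is undecidable for some single fixed sequent.
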